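# Smoothing glued rational elliptic surfaces with one Weierstrass equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** D. Lee and Y. Lee proved that two rational elliptic surfaces glued along twisted fibres $I_0^*|I_0^*$, $II|II^*$, $III|III^*$ or $IV|IV^*$ have a $\mathbb Q$-Gorenstein smoothing to rational elliptic surfaces. Their proof uses the obstruction theory of non-normal surfaces. We write the smoothing down: the Weierstrass coefficients of the two components fit together into a single equation. Their corollary on Dolgachev surfaces follows without its étaleness and coprimality hypotheses.

## 1. Introduction

We work over $\mathbb C$. A rational elliptic surface is smooth and relatively minimal. It has *index* $m$ if its fibres lie in $|-mK|$; index 1 means that it has a section. A *$\mathbb Q$-Gorenstein smoothing* of $X$ is a proper flat family $\mathcal X\to\Delta$ over a disc, with central fibre $X$, all other fibres smooth, and $K_{\mathcal X}$ $\mathbb Q$-Cartier.

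Let $S_1,S_2$ be rational elliptic surfaces, each with a chosen fibre, as in one row of this table.

| $n$ | fibre of $S_1$ | fibre of $S_2$ | orders $d$ |
|---|---|---|---|
| 2 | $I_0^*$ | $I_0^*$ | 2, 2, 2, 2 |
| 3 | $IV$ | $IV^*$ | 3, 3, 3 |
| 4 | $III$ | $III^*$ | 2, 4, 4 |
| 6 | $II$ | $II^*$ | 2, 3, 6 |

The minimal simple normal crossing model of each chosen fibre is a star. Contracting its arms gives a surface $X_k$ with a *twisted fibre*, supported on a curve $E_k\cong\mathbb P^1$. The singular points on $E_1$ have types $\frac1d(1,1)$, and those on $E_2$ have types $\frac1d(1,-1)$. We also allow $(-2)$-curves in other fibres to be contracted to rational double points (RDPs).

Let $\phi:E_1\to E_2$ be any isomorphism that matches singular points of equal order. Let
$$X=X_1\cup_\phi X_2$$
be the transversal union, with double curve $E$.

**Theorem 1** (the main theorem of [LL], Theorem 1.3 = 5.2). *If $S_1$ and $S_2$ have index 1, then $X$ has a $\mathbb Q$-Gorenstein smoothing to rational elliptic surfaces of index 1. It can be chosen so that the elliptic fibration of $X$ extends to the family and the smooth surfaces have twelve nodal fibres.*

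**Corollary 2.** *Let $S_k$ have index $m_k$, and suppose that the multiple fibres have smooth support. Then $X$ has a $\mathbb Q$-Gorenstein smoothing to surfaces obtained from rational elliptic surfaces of index 1 by two logarithmic transforms, of orders $m_1$ and $m_2$. For coprime $m_1,m_2>1$, these are Dolgachev surfaces of type $(m_1,m_2)$.*

These smoothings are automatically projective over a small disc. Indeed, ample bundles on $X_1$ and $X_2$ of equal degree on $E$ glue, and the result extends because $H^2(X,\mathcal O_X)=0$.

### Previous proofs

Ascher and Bejleri [AB22, Proposition 4.11] treated the case $I_0^*|I_0^*$. Lee and Lee [LL] extended their method, which shows that three obstruction groups vanish. It uses:

- Hacking's $\mathbb Q$-Gorenstein deformation theory and his criterion for $H^2(T_X)=0$ [Hac];
- Hassett's formula for the sheaf $\mathcal T^1$ [Has];
- the canonical bundle formula for twisted fibres [AB17].

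Canedo and Urzúa [CU] prove unobstructedness for further degenerations of these surfaces. For surfaces coming from twisted stable maps to $\overline{\mathcal M}_{1,1}$, there is also the smoothability theorem of [AB23], proved with logarithmic geometry.

Corollary 2 is [LL, Corollary 5.3] under two more hypotheses: the $m_k$ are coprime, and the moduli map is étale at the multiple fibres.

### What is new

We prove Theorem 1 by a formula, with no obstruction groups, stacks or log structures. In the case $II|II^*$, for example, the two components can be written as
$$y^2=x^3+(\alpha_1u+\dots+\alpha_4u^4)x+\beta_1u+\dots+\beta_6u^6,\qquad y^2=x^3+\alpha_0x+\beta_0+\beta_1w .$$
For general coefficients, the smoothing is obtained by adding $t^4\alpha_0x+t^6\beta_0$ to the first equation.

The formula also supplies the elliptic fibration on the nearby surfaces. Unobstructedness alone does not, since a general deformation of a rational elliptic surface is not elliptic. The two extra hypotheses of the corollary are not needed, so isotrivial components are allowed.

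The description of twisted fibres as quotients is Kodaira's. The chart $\{pq=t\}/\mu_n$ below is the balanced node of Abramovich and Vistoli [AV], and the powers of $t$ are chosen as in Viro's patchworking [Vi]. Deducing the corollary by logarithmic transforms in a family is the idea of [LL], following [Fu].

Section 4 is an independent supplement. It gives a short proof of the other smoothing theorem of [LL], which concerns normal surfaces.

### Classical facts used for Theorem 1

**(W)** [Mir]. Contracting the fibre components that miss a section of a rational elliptic surface gives its Weierstrass model
$$y^2=x^3+A(u)x+B(u),\qquad \deg A\le4,\quad \deg B\le 6.$$
At a fibre of Euler number $e$, the discriminant $\delta=4A^3+27B^2$ vanishes to order $e$. If the $j$-invariant is finite there, then $\operatorname{ord}A\ge e/3$ and $\operatorname{ord}B\ge e/2$. Conversely, if $\delta$ has twelve simple zeros, the equation defines a smooth rational elliptic surface with a section and twelve nodal fibres.

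Weierstrass equations always denote families of projective cubics, completed over $u=\infty$ in the usual way.

**(R)** Let $\tilde Z\to Z$ be the minimal resolution of some RDPs of a compact surface. A deformation of $Z$ over a disc lifts, after a finite base change, to a deformation of $\tilde Z$ by simultaneous minimal resolution [KM98, Theorem 4.28]. A deformation of $\tilde Z$ blows down to a deformation of $Z$ [KM92, 11.4].

Fact (R) is needed only when some $S_k$ has a reducible fibre other than the chosen one.

## 2. Proof of Theorem 1

Throughout, $0\le i\le4$ and $0\le j\le6$.

### Step 1. Equations for the components

Choose a section of each $S_k$. Let $\bar X_k$ be the model that is twisted at the chosen fibre and Weierstrass elsewhere. It agrees with $X_k$ near $E_k$, so we can form $\bar X=\bar X_1\cup_\phi\bar X_2$.

Put the chosen fibre of $S_1$ at $u=0$ and that of $S_2$ at $w=\infty$. Their Euler numbers are $12/n$ and $12-12/n$. By (W), the Weierstrass equations are
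$$
\begin{aligned}
y_1^2&=x_1^3+\sum_{ni\ge4}\alpha_iu^i\,x_1+\sum_{nj\ge6}\beta_ju^j,\\
y_2^2&=x_2^3+\sum_{ni\le4}\alpha'_iw^i\,x_2+\sum_{nj\le6}\beta'_jw^j .
\end{aligned}\tag{1}
$$
Substitute
$$(u,x_1,y_1)=(p^n,\,p^2x,\,p^3y),\qquad (w,x_2,y_2)=(q^{-n},\,q^{-2}x,\,q^{-3}y).\tag{2}$$
We get families over the affine $p$-line and $q$-line:
$$
\begin{aligned}
V_1:\quad y^2&=x^3+\sum_{ni\ge4}\alpha_ip^{ni-4}x+\sum_{nj\ge6}\beta_jp^{nj-6},\\
V_2:\quad y^2&=x^3+\sum_{ni\le4}\alpha'_iq^{4-ni}x+\sum_{nj\le6}\beta'_jq^{6-nj}.
\end{aligned}
$$
Their discriminants $p^{-12}\delta_1(p^n)$ and $q^{12}\delta_2(q^{-n})$ do not vanish at $0$. So their central fibres $C_k\cong\mathbb C/\Lambda_k$ are smooth. The group $\mu_n$ acts on both families by
$$\zeta\cdot(p,q,x,y)=(\zeta p,\ \zeta^{-1}q,\ \zeta^{-2}x,\ \zeta^{-3}y).\tag{3}$$

The quotient $V_k/\mu_n$ is the part of $\bar X_k$ over $u\ne\infty$, respectively $w\neq0$. Away from $C_k$ this follows from (2).

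Along $C_k$ it is Kodaira's construction [BHPV, V.10]. The element $\zeta$ multiplies $dx/y$ by $\zeta$, so it acts on $\mathbb C/\Lambda_k$ as multiplication by $\zeta$. The quotient therefore has points $\frac1d(1,\pm1)$ at the three or four branch points of $C_k\to C_k/\mu_n$. Resolving them gives a star with no $(-1)$-curve in its arms, which is the minimal simple normal crossing model. In particular $E_k=C_k/\mu_n$.

### Step 2. Normalizing the gluing

*We may choose the section of $S_2$ so that the two sections meet on $E$.*

The section of $\bar X_1$ passes through a point of order $n$. So it suffices to find a section through the image of any given $\mu_n$-fixed point $P\in C_2$ other than the origin. For $n=6$ there is no such point. In the other cases, make the following substitution in (1), with $c$ a constant.

| $n$ | $P$ | substitution | leading term |
|---|---|---|---|
| 4 | $(0,0)$ | $x_2=c$ | $(\alpha_1')^2c^2$ |
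| 3 | $(0,\pm\sqrt{\beta_2'})$ | $x_2=c$ | $-4\beta_2'c^3$ |
| 2 | $(\rho,0)$ | $x_2=\rho w+c$ | $-(3\rho^2+4\alpha_2')c^4$ |

The right side of the equation becomes $g_2w^2+g_1w+g_0$. The last column is the leading term of $g_1^2-4g_0g_2$ as a polynomial in $c$. It is nonzero because $C_2$ is smooth.

Take $c$ to be a root of this polynomial. Then the right side is the square of a polynomial $y_2(w)$ of degree at most 1, which is constant if $n=4$. By (2), one of the sections $(x_2,\pm y_2)$ tends to $P$ as $q\to0$. Use this section in Step 1.

*We may then assume that $C_1=C_2=:C$ and that $\phi$ is induced by the identity.*

The map $\mathbb C\to C_k\to E_k$ is the universal covering of $E_k$ with branching orders $d$. Its deck group is $\Lambda_k\rtimes\mu_n$. Since $\phi$ preserves the orders and the images of the origins, it lifts to an automorphism of $\mathbb C$ fixing $0$. This lift is linear and conjugates the deck groups, so it maps $\Lambda_1$ onto $\Lambda_2$.

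Thus $\phi$ comes from an isomorphism of elliptic curves $C_1\to C_2$. Such an isomorphism has the form $(x,y)\mapsto(\lambda^2x,\lambda^3y)$, and rescaling $(x_2,y_2)$ makes it the identity.

Now $\alpha_i=\alpha_i'$ if $ni=4$, and $\beta_j=\beta_j'$ if $nj=6$. These are the only indices shared by the two equations (1), so we drop the primes. The surface $\bar X$ is described by one list $\alpha_0,\dots,\alpha_4,\beta_0,\dots,\beta_6$.

### Step 3. The family

Let $\alpha_i(t),\beta_j(t)$ be polynomials taking these values at $t=0$. Write $a_+=\max(a,0)$ and put $t=pq$. Over the $(p,q)$-plane define
$$
\boxed{\ \mathcal V:\quad y^2=x^3+\sum_i\alpha_i(t)\,p^{(ni-4)_+}q^{(4-ni)_+}\,x+\sum_j\beta_j(t)\,p^{(nj-6)_+}q^{(6-nj)_+}.\ }
$$
The action (3) multiplies every term by $\zeta^{-6}$, so it preserves $\mathcal V$. Where $p\ne0$, respectively $q\neq0$, the substitutions (2) identify $\mathcal V/\mu_n$ with
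$$
\begin{aligned}
\mathcal W_1:\quad y_1^2&=x_1^3+\sum_i\alpha_i(t)\,t^{(4-ni)_+}u^i\,x_1+\sum_j\beta_j(t)\,t^{(6-nj)_+}u^j,\\
\mathcal W_2:\quad y_2^2&=x_2^3+\sum_i\alpha_i(t)\,t^{(ni-4)_+}w^i\,x_2+\sum_j\beta_j(t)\,t^{(nj-6)_+}w^j .
\end{aligned}
$$
These two equations extend $\mathcal V/\mu_n$ over $u=\infty$ and $w=0$.

More precisely, let $\mathcal B\subset\mathbb P^1_u\times\mathbb P^1_w\times\mathbb C_t$ be the closure of $\{u=t^nw\}$. It is covered by
$$U_0=\{u\ne\infty,\ w\ne0\}=\mathbb C^2_{p,q}/\mu_n,\qquad U_1=\{u\ne0\},\qquad U_2=\{w\ne\infty\},$$
and $U_1\cap U_2\subset U_0$. Glue $\mathcal W_1|_{U_1}$ and $\mathcal W_2|_{U_2}$ to $\mathcal V/\mu_n$ by (2). This gives an integral threefold with proper maps
$$\mathcal X\to\mathcal B\to\mathbb C_t .$$
It dominates $\mathbb C_t$, so it is flat over $\mathbb C_t$.

### Step 4. This family smooths $\bar X$

*The central fibre is $\bar X$.* At $t=0$ the equations $\mathcal W_k$ become (1). In $\mathcal V$, the equation $pq=0$ cuts out $V_1\cup V_2$, crossing normally along $C$. Taking $\mu_n$-invariants is exact. Hence the central fibre of $\mathcal V/\mu_n$ is the transversal union of $V_1/\mu_n$ and $V_2/\mu_n$ along $C/\mu_n$. By Step 2 the gluing map is $\phi$.

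*The family is $\mathbb Q$-Gorenstein.* Since $C$ is smooth, $\mathcal V$ is smooth along $C$. So near $E$ the only singularities of $\mathcal X$ are the quotient points $\frac1d(1,-1,1)$. Away from $E$, the threefold $\mathcal X$ is locally a hypersurface. Hence $nK_{\mathcal X}$ is Cartier.

*The nearby fibres are rational elliptic surfaces.* For $t\ne0$, the equations $\mathcal W_1$ and $\mathcal W_2$ differ by the rescaling $(u,x_1,y_1)=(t^nw,t^2x_2,t^3y_2)$. So $\mathcal X_t$ is the Weierstrass surface $\mathcal W_1$ over the whole of $\mathbb P^1_u$.

Choose $\alpha_i(t),\beta_j(t)$ of degree at most 1 so that at $t=1$ this surface is $y_1^2=x_1^3+x_1+u^6$. Its discriminant $4+27u^{12}$ has twelve simple zeros. The same then holds for all but finitely many $t$, and in particular on a small punctured disc. Now apply (W).

### Step 5. From $\bar X$ to $X$

If all the other fibres of $S_1$ and $S_2$ are irreducible, then $X=\bar X$ and we are done. In general, resolving the RDPs off $E$ on either $X$ or $\bar X$ gives the same surface $\tilde X$. By (R), after a base change our family lifts to a smoothing of $\tilde X$, which blows down to a deformation of $X$.

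The smooth fibres are unchanged. Indeed, for small $t\ne0$ a contracted curve would lie near an exceptional curve of $\tilde X\to X$, hence inside an elliptic fibre. Those fibres are irreducible of square zero, so they cannot be contracted.

The elliptic fibration descends, because the curves contracted at $t=0$ are vertical. Near $E$ we have only made a base change, and off $E$ the surface $X$ has only hypersurface singularities. So $nK$ is still Cartier. ∎

## 3. Proof of Corollary 2

We use one more classical fact: a rational elliptic surface $S$ of index $m$ is a logarithmic transform of its Jacobian $J$, which is rational of index 1. Indeed, the elliptic surfaces with the same Jacobian and the same local invariant as $S$ form a torsor under the analytic Tate–Shafarevich group [FM, Chapter I, Theorems 6.6–6.7]. That group is a quotient of $H^2(J,\mathcal O_J)=0$.

Thus $X_k$ is a logarithmic transform, at a smooth fibre over a point $b_k$, of a twisted surface $Y_k$ of index 1. The transform changes nothing near $E_k$, so $\phi$ defines a surface $Y=Y_1\cup_\phi Y_2$. Theorem 1 allows any $\phi$, so it gives a smoothing $\mathcal Y\to\mathcal B\to\Delta$ of $Y$.

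Choose coordinates $(z,t)$ on $\mathcal B$ centred at $b_k$, and extend the zero section locally. Near $b_k$, the family $\mathcal Y$ consists of the curves $\mathbb C_\xi/(\mathbb Z+\mathbb Z\tau(z,t))$, with $\tau$ holomorphic.

Put $m=m_k$. The transform producing $X_k$ is given by a point $(a+b\tau)/m$ of exact order $m$, with $a,b\in\mathbb Z$. Keep these two integers and apply Kodaira's formulas [BHPV, V.13] with $t$ as a parameter. That is, pull back by $z=s^m$ and divide by the free action of $\mathbb Z/m$ generated by
$$(\xi,s,t)\mapsto\Big(\xi+\frac{a+b\tau(s^m,t)}m,\ e^{2\pi i/m}s,\ t\Big).$$
Glue the quotient to $\mathcal Y$ over $z\neq0$ by
$$(\xi,s,t)\mapsto\Big(\xi-\frac{a+b\tau(s^m,t)}{2\pi i}\log s,\ s^m,\ t\Big).$$

Do this for $k=1,2$. The inserted pieces are smooth over $\Delta$, and nothing changes elsewhere. So the new family is a $\mathbb Q$-Gorenstein smoothing. Its central fibre is $X$. Each other fibre is obtained from $\mathcal Y_t$ by logarithmic transforms of orders $m_1$ and $m_2$. ∎

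## 4. Supplement: the normal degenerations

Here we prove [LL, Theorem 1.2 = 4.3], without its non-isotriviality hypothesis. This section does use an obstruction group, following Lee and Park [LP]. Working directly on the singular surface, as in [HP], avoids tracking logarithmic tangent sheaves through blow-ups.

Let $S$ be a rational elliptic surface with a section and general fibre $F$. Let $X$ now be obtained from $S$ by replacing $\ell\le2$ fibres with Kawamata's fibres $I_d(r,a)$, $II(r)$, $III(r)$ or $IV(r)$ [Kaw, Theorem 4.2]. Each replacement blows up points of the fibre and contracts chains of curves to Wahl singularities, which have local $\mathbb Q$-Gorenstein smoothings. Denote the new scheme-theoretic fibres by $L_k$ and their parameters by $r_k\ge2$. For $\ell=0$ there is nothing to prove.

**Theorem 3.** *The surface $X$ has a $\mathbb Q$-Gorenstein smoothing whose general fibre is:*

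- *a rational elliptic surface of index $r_1$, if $\ell=1$;*
- *an Enriques surface, if $\ell=2$ and $r_1=r_2=2$;*
- *a minimal elliptic surface of Kodaira dimension 1, in the other cases with $\ell=2$.*

*Proof.* Kawamata's canonical bundle formula is a linear equivalence of integral Weil divisors:
$$K_X\sim-F+\sum_k(1-1/r_k)L_k.\tag{4}$$
It follows from $K_S\sim-F$ and the following values for the components of $L_k$.

| type | (multiplicity, discrepancy over $S$) |
|---|---|
| $I_d(r,a)$, $II(2)$, $II(3)$ | $(r,r-1)$ |
| $II(4)$ | $(8,6)$ |
| $II(5)$ | $(25,20)$ |
| $III(2)$ | $(2,1)$ and $(4,2)$ |
| $III(3)$ | $(9,6)$ |
| $IV(2)$ | $(4,2)$ |

We have $K_X^2=0$ and $h^1(\mathcal O_X)=h^2(\mathcal O_X)=0$. So any $\mathbb Q$-Gorenstein smoothing is projective, and its nearby fibres $X_t$ have the same invariants.

Let $D$ be empty or equal to $F$. If $H^2(X,T_X(-\log D))=0$, then any deformations of the singular points are induced by a deformation of $(X,D)$. This is the usual patching principle ([Wa] and [LP, §2] for $D=\emptyset$). Deformations of the pair are locally trivial off the singular points, and the obstructions to patching lie in this group.

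By Serre duality, the dual of this group is
$$N=H^0\big(X^{\rm sm},\Omega^1(\log D)(K_X)\big).$$
Recall that 1-forms on the smooth locus of a quotient singularity extend to a resolution [St].

*Case $\ell=1$.* Take $D=F$ and write $r=r_1$. By (4), $-K_X\sim L_1/r$ is effective. So $N$ embeds in $H^0(S,\Omega^1_S(\log F))$. This vanishes by the residue sequence, since $H^0(\Omega_S^1)=0$ and $c_1(F)\ne0$.

We obtain a $\mathbb Q$-Gorenstein smoothing $(X_t,F_t)$. The relation $F\sim-rK_X$ persists, because $H^1(\mathcal O_X)=0$. Hence $X_t$ is rational by Castelnuovo's criterion, and Riemann–Roch gives a divisor $G\in|-K_{X_t}|$.

The smooth elliptic curve $F_t\sim rG$ has larger degree than $G$, so it is not a component of $G$. As $F_t\cdot G=0$, the two are disjoint. Thus $F_t$ and $rG$ span a base-point-free elliptic pencil in $|-rK_{X_t}|$, and $X_t$ has index $r$.

*Case $\ell=2$.* Take $D=\emptyset$. By (4), $F-K_X\sim L_1/r_1+L_2/r_2$ is effective. So $N$ embeds in $H^0(S,\Omega^1_S(F))=H^0(S,T_S)$.

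The surface $S$ has at least three singular fibres. If $j$ is nonconstant, this holds because a period map on $\mathbb C^*$ is constant. If $j$ is constant, the two chosen fibres have types $II$, $III$ or $IV$, and contribute at most 8 to the Euler number 12.

A vector field on $S$ therefore induces a vector field on $\mathbb P^1$ with three zeros, so it is vertical. It is also tangent to the section, which is a $(-1)$-curve. It thus has a zero on every smooth fibre, and so it vanishes. Hence $N=0$, and a $\mathbb Q$-Gorenstein smoothing exists.

By (4), $K_X\equiv(1-1/r_1-1/r_2)F$ is nef. Let $H$ be relatively ample and put $c=K_X\cdot H\ge0$. Then $c=0$ exactly when $r_1=r_2=2$. Since $c\geq 0$ and $p_g(X_t)=0$, the system $|-K_{X_t}|$ is empty. Riemann–Roch then gives a divisor in $|2K_{X_t}|$.

A $(-1)$-curve $\Gamma\subset X_t$ would be a component of this divisor. We would have $H\cdot\Gamma\le2c$, and so $(H+(2c+1)K)\cdot\Gamma<0$. But $H+(2c+1)K$ is ample on $X$, hence on $X_t$ for small $t$.

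So $X_t$ is minimal, with $\kappa\ge0$, $K^2=0$ and $h^1(\mathcal O)=h^2(\mathcal O)=0$. By the classification of surfaces, it is an Enriques surface if $c=0$, and elliptic of Kodaira dimension 1 otherwise. ∎
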